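\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\H{\mathbb{H}}
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\T{\mathcal{T}}
\def\End{\mathop{\rm End}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\Sp{{\rm Sp}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\U{{\rm U}}
\def\tensor{\otimes}
\def\ip#1#2{\langle#1,#2\rangle}
\let\iso\cong

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Curves of small genus with isomorphic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14H40; Secondary: 14K02, 11E39, 11G15}

\begin{abstract}
Torelli's theorem fails if one forgets the polarization. In genus $2$
and~$3$ there is no bound on the number of complex curves that can
share an unpolarized Jacobian, and Rotger asked whether this persists
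in higher even genus. We show that there is no bound in genus $4$,
$5$, $6$ or~$7$. For example, for each prime $p\equiv2$ mod~$3$, an
explicit product of four elliptic curves is the Jacobian of at least
$(p^2-7p+7)/216$ curves. We also determine the isogeny classes in
which the number of principal polarizations is unbounded. This proves
Rotger's conjecture on simple abelian varieties whose dimension is not
square-free.
\end{abstract}
\maketitle

\noindent
A smooth projective complex curve is determined by its Jacobian
together with the principal polarization. Humbert found in 1900 that
the polarization cannot be omitted \cite{Humbert}. On the other hand,
an abelian variety has only finitely many principal polarizations up
to isomorphism \cite{Narasimhan-Nori}, so it is the Jacobian of only
finitely many curves. The problem we consider is whether this number
can be bounded in terms of the genus.

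In genus $2$ and $3$ it cannot. See Hayashida and Nishi
\cite{Hayashida-Nishi}\cite{Hayashida} for genus~$2$, and Howe
\cite{Howe-IMRN}\cite{Howe-quartics} for explicit curves in both
genera. What makes these cases accessible is that every indecomposable
principally polarized abelian variety of dimension at most~$3$ is a
Jacobian. From genus~$4$ on, the Jacobians form a proper subvariety of
the moduli space~$\A_g$, and a second polarization on a Jacobian has
no reason to come from a curve. Ciliberto and van der Geer
\cite{Ciliberto-vdG} nevertheless found pairs of genus~$4$ curves with
isomorphic Jacobians. Prasad \cite{Prasad} obtained pairs in higher
genus from integral Gassmann triples. That mechanism also produces
large families \cite{AKMS}, but by passing to covers of growing
degree. In the introduction to \cite{Rotger}, Rotger asked whether
there are arbitrarily large families in a given even genus $g\geq4$.
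As far as we know, this has not been decided for any $g\geq4$, even or
odd. We answer his question for $g=4$ and~$6$, and treat $5$ and~$7$
at the same time:

\begin{theorem}
\label{thm-main}
Suppose $g$ is $4$, $5$, $6$ or~$7$. Then for every $r$ there are $r$
pairwise non-isomorphic smooth projective complex curves of genus~$g$
whose Jacobians are isomorphic as unpolarized abelian varieties.
\end{theorem}

The Jacobians we construct have complex multiplication, and these four
genera are the only ones beyond~$3$ known to contain infinitely many
such curves \cite{Moonen-Oort}. We do not settle the problem for any
$g\geq8$; see section~\ref{sec-other}. In genus~$4$ we can name the
abelian variety and estimate the number of curves. Write $\omega$ for
$e^{2\pi i/3}$.

\begin{theorem}
\label{thm-genus-four}
Let $p\equiv2$ {\rm mod}~$3$ be prime, $E=\C/\Z[\omega]$ and
$E_p=\C/\Z[p\omega]$. Then $E^2\times E_p^2$ is isomorphic to the
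Jacobians of at least $(p^2-7p+7)/216$ pairwise non-isomorphic curves
of genus~$4$.
\end{theorem}

The proof of theorem~\ref{thm-main} also settles a second problem from
\cite{Rotger}. Write $\pi(A)$ for the number of isomorphism classes of
principal polarizations on a complex abelian variety~$A$. Continuing
work of Lange \cite{Lange}, Rotger proved that $\pi$ is unbounded on
the simple abelian varieties of dimension~$g$ when $g$ is even, and is
at most $2^{g-1}$ on them when $g$ is odd and square-free
\cite[Theorem~1.2]{Rotger}. He conjectured that it is unbounded in the
remaining dimensions. We call a simple $\Q$-algebra \emph{large} if it
is neither a field nor a totally definite quaternion algebra over a
totally real field.

\begin{theorem}
\label{thm-dichotomy}
Let $A$ be a complex abelian variety of dimension~$g$. If some simple
factor of $\End(A)\tensor\Q$ is large, then $\pi$ is unbounded on the
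isogeny class of~$A$. Otherwise $\pi\leq2^{g-1}$ on this isogeny
class.
\end{theorem}

\begin{corollary}[Rotger's conjecture]
\label{cor-Rotger}
If $g$ is not square-free, then there are simple complex abelian
varieties $A$ of dimension~$g$ with $\pi(A)$ arbitrarily large.
\end{corollary}

Several ingredients come from earlier work. The families of curves we
use are known to sweep out Shimura varieties, by work of Shimura
\cite{Shimura-fields}, de Jong and Noot \cite{deJong-Noot} and Rohde
\cite{Rohde}; see Moonen's classification \cite{Moonen}. Using strong
approximation to identify abelian varieties is also not new: it
underlies the class number computations in \cite{Rotger}, and Howe
carries out a special case by hand in \cite[\S3]{Howe-quartics}. Our
contribution is to fix a long chain of Hecke correspondences first and
choose the point afterwards. Conditions at finitely many primes then
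make all the resulting abelian varieties isomorphic, and an
independent condition at the real place makes all of them Jacobians.

\section{Proof}
\label{sec-proof}

\noindent
The first three lemmas do not involve curves, and we state them in
enough generality for use in section~\ref{sec-other}.

Let $\Lambda\iso\Z^{2g}$ be equipped with a unimodular alternating
form~$\psi$ and an isometry $T$ of finite order, possibly the
identity. Put $V=\Lambda\tensor\Q$ and
$\Lambda_p=\Lambda\tensor\Z_p$. Write $G$ for the centralizer of $T$
in $\Sp(V)$, and $\Gamma$ for the stabilizer of $\Lambda$ in $G(\Q)$.
Let $D$ be the set of complex structures $J$ on $V_\R$ that commute
with~$T$, preserve~$\psi$, and satisfy $\psi(x,Jx)>0$ for $x\neq0$.
Each $J\in D$ makes $V_\R/\Lambda$ into an abelian variety $A_J$, with
principal polarization $\psi$ and automorphism~$T$. Two triples
$(A_J,\psi,T)$ are isomorphic just when their $J$'s are
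$\Gamma$-equivalent.

Decomposing $V_\R$ under $T$ shows that $G(\R)$ is a product of
symplectic and unitary groups, and that $D$ is its symmetric space,
the action being $\gamma\cdot J=\gamma J\gamma^{-1}$. In particular
$D$ is a connected complex manifold, $G(\R)$ acts transitively on it,
and $\Gamma$ acts properly discontinuously.

We need two approximation theorems. The Cayley transform shows that
$G$ is a rational variety, so it satisfies weak approximation: $G(\Q)$
is dense in $G(\R)\times\prod_{p|M}G(\Q_p)$ for every $M\geq1$
\cite[\S7.1]{PR}. Next, suppose $B$ is a simple $\Q$-algebra, and
write $S_B$ for the $\Q$-group of its elements of reduced norm~$1$.
Largeness of $B$ is equivalent to some simple factor of $B\tensor\R$
being an algebra of matrices of size${}\geq2$ over $\R$, $\C$ or~$\H$.
In this case $S_B(\R)$ is noncompact, so $S_B$ satisfies strong
approximation: its rational points are dense in its finite adelic
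points \cite[Theorem~7.12]{PR}.

We call $h\in G(\Q)$ \emph{admissible at} $J_0\in D$ if both of the
following hold.
\begin{enumerate}
\item
$h$ acts on $D$ as a transformation of infinite order.
\item
There are a decomposition $V=W\oplus W'$, with $W_\R$ and $W'_\R$
preserved by $J_0$, and a large subalgebra $B\subseteq\End(W)$
commuting with $J_0$, such that $h$ acts trivially on $W'$ and by an
element of $S_B(\Q)$ on~$W$.
\end{enumerate}
We regard $S_B$ as acting on $V$, trivially on~$W'$. Then it commutes
with $J_0$. In particular, $h$ fixes~$J_0$.

\begin{lemma}
\label{lem-isomorphic}
Suppose $h$ is admissible at $J_0$, and $n\geq1$. Then there is an
integer $M\geq1$ with the following property. If $\gamma\in G(\Q)$
lies in $1+M\End(\Lambda_p)$ for every prime $p|M$, and
$J=\gamma\cdot J_0$, then the abelian varieties $A_{h^{-i}\cdot J}$
with $0\leq i\leq n$ are all isomorphic, ignoring polarizations.
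\end{lemma}

\begin{proof}
Choose $M_0$ with
$M_0\Lambda\subseteq h^i\Lambda\subseteq M_0^{-1}\Lambda$ for
$0\leq i\leq n$, and take $M=M_0^2$. Fix~$i$. The map $h^i$ identifies
$A_{h^{-i}\cdot J}$ with $V_\R/h^i\Lambda$, equipped with the complex
structure~$J$. So it suffices to find $z\in\GL(V)$ that commutes with
$J$ and sends $\Lambda$ to $h^i\Lambda$.

If $p\nmid M$ then $h^i\Lambda_p=\Lambda_p$. Now suppose $p|M$. Then
$1+M\End(\Lambda_p)$ is a group, so it contains $\gamma^{\pm1}$, and
$$
(\gamma^{\pm1}-1)h^i\Lambda_p
\subseteq MM_0^{-1}\Lambda_p
\subseteq h^i\Lambda_p.
$$
Therefore $\gamma$ preserves both $\Lambda_p$ and $h^i\Lambda_p$, and
hence
$$
\gamma h^i\gamma^{-1}\Lambda_p=h^i\Lambda_p.
$$
Consider the finite adelic point of $\gamma S_B\gamma^{-1}$ that equals
$\gamma h^i\gamma^{-1}$ at the primes dividing $M$ and $1$ at all
others. We have shown that it sends $\Lambda_p$ to $h^i\Lambda_p$ for
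every~$p$. This is an open condition, so by strong approximation some
rational point $z$ of $\gamma S_B\gamma^{-1}$ does the same. Then
$z\Lambda=h^i\Lambda$. And $z$ commutes with $J=\gamma J_0\gamma^{-1}$
because $S_B$ commutes with~$J_0$.
\end{proof}

\begin{lemma}
\label{lem-distinct}
Suppose $h$ is admissible at $J_0$, and $i\neq j$. Then the set of
$J\in D$ for which $h^{-i}\cdot J$ and $h^{-j}\cdot J$ are
$\Gamma$-equivalent is closed and nowhere dense.
\end{lemma}

\begin{proof}
This set is the union, over $\sigma\in\Gamma$, of the closed analytic
sets defined by $\sigma h^{-i}\cdot J=h^{-j}\cdot J$. The union is
locally finite because $\Gamma$ acts properly discontinuously. Since
$D$ is connected, it is enough to show that none of these sets is all
of~$D$. If one were, then $\sigma$ would act on $D$ in the same way as
$h^{i-j}$. So $\sigma$ would fix~$J_0$, and would therefore have finite
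order. This is impossible because $h$ acts with infinite order.
\end{proof}

\begin{lemma}
\label{lem-many-points}
Suppose some element of $G(\Q)$ is admissible at $J_0$, and
$U\subseteq D$ is open and dense. Then for every $r$ there are points
$J_1,\dots,J_r$ in $U\cap(G(\Q)\cdot J_0)$, such that the $A_{J_i}$ are
isomorphic as abelian varieties but pairwise non-isomorphic as
polarized abelian varieties.
\end{lemma}

\begin{proof}
Let $h$ be the admissible element. Put $c=|\GL_{2g}(\F_3)|$ and $n=cr$,
and take $M$ from lemma~\ref{lem-isomorphic}. Let $U'$ be the set of
$J\in D$ such that $h^{-1}\cdot J,\dots,h^{-n}\cdot J$ all lie in $U$
and are pairwise inequivalent under~$\Gamma$. It is open and dense by
lemma~\ref{lem-distinct}. So the elements of $G(\R)$ that send $J_0$
into $U'$ form a nonempty open set. By weak approximation, this set
contains some $\gamma\in G(\Q)$ that satisfies the congruences in
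lemma~\ref{lem-isomorphic}.

Set $J_i=h^{-i}\gamma\cdot J_0$ for $1\leq i\leq n$. These points lie
in~$U$, the $A_{J_i}$ are isomorphic as abelian varieties, and the $n$
triples $(A_{J_i},\psi,T)$ are pairwise non-isomorphic. A polarized
abelian variety of dimension $g$ has at most $c$ automorphisms, because
they act faithfully on its $3$-torsion. So it underlies at most $c$ of
our triples. Therefore at least $n/c=r$ different polarized abelian
varieties occur, and we keep one $J_i$ for each of $r$ of them.
\end{proof}

Now we bring in the curves. Fix integers $m$ and $a_1,\dots,a_N$ from a
row of the table below. For distinct $t_1,\dots,t_N\in\C$, let $C_t$ be
the smooth projective model of
$$
y^m=(x-t_1)^{a_1}\cdots(x-t_N)^{a_N}.
$$
By the Chevalley--Weil formula, for $0<n<m$ the holomorphic
differentials of the form $R(x)\,dx/y^n$ make up a space of dimension
$$
f(n)=-1+\sum_{i=1}^N\Bigl\{\frac{na_i}{m}\Bigr\},
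$$
where the braces indicate fractional part. The genus is $g=\sum f(n)$.
$$
\begin{array}{c|c|l|l|c}
g&m&a_1,\dots,a_N&f(1),\dots,f(m-1)&\hbox{noncompact factor}\\
\hline
4&3&1,1,1,1,1,1&1,3&\U(3,1)\\
5&8&2,4,5,5&1,0,2,0,0,1,1&\U(1,1)\\
6&5&1,1,1,1,1&0,1,2,3&\U(2,1)\\
7&12&4,6,7,7&1,0,1,0,2,0,0,1,0,1,1&\U(1,1)
\end{array}
$$
We take $\Lambda=H_1(C_t,\Z)$ for one value of $t$, with $\psi$ the
intersection form and $T$ induced by $y\mapsto e^{2\pi i/m}y$. In each
row, neither $1$ nor $-1$ is an eigenvalue of~$T$, so
$$
G(\R)\iso\prod_{0<n<m/2}\U\bigl(f(n),f(m-n)\bigr).
$$
Exactly one factor is noncompact, the one shown in the table, and its
index $n$ is prime to~$m$. So $D$ is a complex ball of dimension $N-3$.

Write $\T_g^\circ\subseteq\A_g$ for the set of Jacobians of smooth
curves, and $\T_g$ for its Zariski closure. It is standard that
$\T_g^\circ$ is Zariski open in $\T_g$, and consists of exactly those
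points of $\T_g$ that are indecomposable as principally polarized
abelian varieties \cite[\S1]{Moonen-Oort}. The next lemma is known
\cite{Moonen}, but its proof is short.

\begin{lemma}
\label{lem-Jacobians}
In each of the four cases, $(A_J,\psi)$ lies in $\T_g$ for every
$J\in D$. It lies in $\T_g^\circ$ for all $J$ in an open dense subset
of~$D$.
\end{lemma}

\begin{proof}
Fix $t_1,t_2,t_3$ and let the other $t_i$ vary in a small polydisk~$P$.
Identifying each $H_1(C_t,\Z)$ with $\Lambda$ gives a holomorphic period
map $P\to D$. Its fibers are finite. This is because the period point
determines $C_t$ by Torelli's theorem, $C_t$ has finitely many
automorphisms, and each of them accounts for only finitely many~$t$.
Since $\dim P=N-3=\dim D$, the period map is open. The preimage of
$\T_g$ in $D$ is therefore a closed analytic set with nonempty interior,
so it equals~$D$. The preimage of $\T_g-\T_g^\circ$ is a closed analytic
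set that misses the image of~$P$, so it is nowhere dense.
\end{proof}

\begin{lemma}
\label{lem-admissible}
In each of the four cases there exist $J_0\in D$ and $h\in G(\Q)$ with
$h$ admissible at~$J_0$.
\end{lemma}

\begin{proof}
Let $F$ be the $m$th cyclotomic field. Write $V=V'\oplus V''$, where $T$
has primitive $m$th roots of unity as its eigenvalues on $V'$, and
imprimitive ones on~$V''$. Then $V'$ is an $F$-vector space of dimension
$N-2$, and on it we have
$$
\psi(x,y)=\Tr_{F/\Q}\bigl(\delta\ip{x}{y}\bigr)
$$
for a Hermitian form $\ip{\;}{\;}$ and a totally imaginary
$\delta\in F$. This form is indefinite at exactly one archimedean
place~$w$. Choosing the sign of $\delta$ suitably, its signature there
is $(N-3,1)$. Then $D$ is the set of negative lines in
$V'\tensor_{F,w}\C$. The complex structure corresponding to a line acts
by opposite scalars $\pm i$ on that line and its orthogonal complement.
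At each definite place it acts by a scalar that is independent of the
line.

Choose an orthogonal $F$-basis $e_0,\dots,e_{N-3}$ for $V'$, with $e_0$
negative at~$w$, and let $J_0$ correspond to the line through~$e_0$.
Then $J_0$ preserves each $Fe_i\tensor\R$. On all those with $i\geq1$,
it acts by one and the same element $j$ of $F\tensor\R$, with $j^2=-1$.
In both cases below, $W$ is spanned over $F$ by some of the~$e_i$, and
$W'$ is the sum of $V''$ and the remaining $Fe_i$. We will use the fact
that a CM field contains elements $u$ with $u\bar u=1$ that are not roots
of unity. Indeed it has infinitely many elements of the form
$\beta/\bar\beta$, and only finitely many roots of unity.

Suppose $g=4$ or~$6$, so that $\dim_FV'\geq3$. Take $W=Fe_1\oplus Fe_2$
and $B=\End_F(W)\iso M_2(F)$. This algebra is large, and commutes with
$J_0$ because $J_0$ acts on $W_\R$ by the scalar~$j$. Choose $u\in F$ as
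above, and let $h$ multiply $e_1$ by $u$ and $e_2$ by $u^{-1}$.

Suppose instead $g=5$ or~$7$. Then $F$ is biquadratic, with two imaginary
quadratic subfields $k$ and~$k'$. There are four square roots of $-1$ in
$F\tensor\R\iso\C\times\C$. Two lie in $k\tensor\R$ and the other two in
$k'\tensor\R$. So we may suppose $j\in k\tensor\R$. Take $W=Fe_1$ and
$B=\End_k(W)\iso M_2(k)$, which again is large and commutes with~$J_0$.
Choose $u\in k'$ as above, and let $h$ act on $W$ as multiplication
by~$u$. The nontrivial element of ${\rm Gal}(F/k)$ restricts to complex
conjugation on~$k'$. So the determinant of $h$ over $k$ is
$N_{F/k}(u)=u\bar u=1$.

In both cases we extend $h$ by the identity on~$W'$. It lies in
$S_B(\Q)$, and it lies in $G(\Q)$ because $u\bar u=1$. For small
$\varepsilon\neq0$, its $i$th power sends the negative line through
$e_0+\varepsilon e_1$ to the line through $e_0+\varepsilon u^ie_1$. So it
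acts on $D$ with infinite order.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
Apply lemma~\ref{lem-many-points}, with $J_0$ from
lemma~\ref{lem-admissible} and $U$ the open dense set from
lemma~\ref{lem-Jacobians}. Each $(A_{J_i},\psi)$ is the Jacobian of a
smooth curve of genus~$g$. These Jacobians are isomorphic as abelian
varieties. The curves are pairwise non-isomorphic because their polarized
Jacobians are.
\end{proof}

Each of these Jacobians is isogenous to $A_{J_0}$. That variety has
complex multiplication, because $V$ is a direct sum of $J_0$-stable
lines over cyclotomic fields.

\section{Genus four}
\label{sec-genus-four}

\noindent
We will prove theorem~\ref{thm-genus-four} by gluing definite lattices
to a fixed negative vector, and then counting the definite lattices.
Gluing is described in \cite[ch.~4]{SPLAG}. Bounding below the number of
orbits in a Lorentzian lattice, by a weighted count of orthogonal
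complements, is the method used by Allcock for the $E_{10}$ lattice
\cite{Allcock-E10}. In our case the count can be done by hand.

Write $\E=\Z[\omega]$ and $\theta=\omega-\bar\omega$, and fix a prime
$p\equiv2$ mod~$3$, so that $\E/p\E=\F_{p^2}$. In this section a lattice
means a free $\E$-module with an $\E$-valued Hermitian form, and the norm
of $x$ means $\ip{x}{x}$.

We use the first row of the table. Then $\Lambda$ is an $\E$-module with
$\omega$ acting as~$T$, so $V_\R$ is a complex vector space. We may take
$\delta=\pm1/\theta$ in the proof of lemma~\ref{lem-admissible}. Because
$\theta^{-1}\E$ is the trace dual of~$\E$, this makes $\Lambda$ a
unimodular lattice of signature $(3,1)$. Up to isometry there is only one
such lattice \cite[Theorem~7.1]{Allcock-reflection}. After replacing $T$
by its inverse if necessary, the point of $D$ given by a negative vector
$v$ acts as $-i$ on $\C v$ and as $i$ on its orthogonal complement. We
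write $A_v$ for the corresponding abelian variety.

\begin{lemma}
\label{lem-gluing}
Let $K$ be a positive-definite lattice of rank~$3$ and determinant~$p$.
Then there is a vector $v\in\Lambda$ of norm $-p$, such that
$\Lambda\cap v^\perp\iso K$ and $A_v\iso E^2\times E_p^2$ as unpolarized
abelian varieties.
\end{lemma}

\begin{proof}
Since $p$ is prime in $\E$, the dual lattice $K^*$ has a basis
$w_1,w_2,w_3$ such that $w_1,w_2,pw_3$ is a basis for~$K$. The form on
$K^*/K$ is nondegenerate, so $p\ip{w_3}{w_3}$ is an integer prime to~$p$.
The norm map $\F_{p^2}\to\F_p$ is onto, so there exists $c\in\E$ with
$c\bar c\,p\ip{w_3}{w_3}\equiv1$ mod~$p$. Form the orthogonal sum
$K\oplus\E v$ with $\ip{v}{v}=-p$, and adjoin the vector $cw_3+v/p$. This
vector has integral norm, so we obtain a lattice, of determinant $-1$ and
signature $(3,1)$. We may therefore identify it with~$\Lambda$. In
coordinates with respect to $w_1,w_2,w_3,v/p$,
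$$
\Lambda=\{(x_1,x_2,x_3,y)\in\E^4:x_3\equiv cy\ {\rm mod}\ p\}.
$$
This shows that $\Lambda\cap v^\perp=K$.

The functions $x_1,x_2,x_3$ and $x_4=\bar y$ are holomorphic coordinates
for $A_v$. So $A_v$ is the quotient of $\C^4$ by the preimage in $\E^4$ of
$$
\F_{p^2}^2\oplus P\subseteq\F_{p^2}^4,
\qquad\hbox{where}\qquad
P=\{(c\bar x,x):x\in\F_{p^2}\}.
$$
The vectors $(c,1)$ and $(c\bar\omega,\omega)$ form an $\F_p$-basis
for~$P$. They are independent over $\F_{p^2}$, because their determinant
is $c\theta\neq0$. So some element of $\GL_2(\F_{p^2})$ sends $P$
to~$\F_p^2$. Rescaling the first of the four coordinates to correct the
determinant, we get an element of $\SL_4(\F_{p^2})$ that sends
$\F_{p^2}^2\oplus P$ to $\F_{p^2}^2\oplus\F_p^2$. It is a product of
elementary matrices, so it lifts to $\SL_4(\E)$. The lift identifies
$A_v$ with $\C^4/\bigl(\E^2\oplus(\Z+p\E)^2\bigr)=E^2\times E_p^2$.
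\end{proof}

\begin{lemma}
\label{lem-recover-lattice}
In the situation of lemma~\ref{lem-gluing}, suppose $K$ has no vectors of
norm~$1$. Then $(A_v,\psi)$ is the Jacobian of a smooth curve, and this
curve determines $K$ up to isometry.
\end{lemma}

\begin{proof}
By lemma~\ref{lem-Jacobians}, for the first claim we need only show that
$(A_v,\psi)$ is indecomposable. Its indecomposable factors are uniquely
determined, so $T$ permutes them. It cannot permute three of them
cyclically, because $1+T+T^2=0$. So it preserves each. The factors
therefore split $\Lambda$ as an orthogonal sum of unimodular lattices,
whose complex spans are preserved by the complex structure of~$A_v$. One
of these spans contains $v$, and the others lie in~$v^\perp$. So if there
were more than one factor, then $K$ would contain a unimodular lattice of
some rank $n$ with $1\leq n\leq3$. The underlying Euclidean lattice has
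dimension $2n$ and determinant $(3/4)^n$. Hermite's constant is less than
$1.67$ in dimensions${}\leq6$ \cite[ch.~1]{SPLAG}, so this lattice has a
nonzero vector of norm less than $1.67\sqrt{3/4}<2$. Norms are integers,
so this contradicts the hypothesis on~$K$.

Call the curve $C$. By the strong form of Torelli's theorem, one of
$\pm T$ is induced by an automorphism of~$C$. Taking fourth powers shows
that $T$ is, by an automorphism $\tau$ of order~$3$. The quotient
$C/\langle\tau\rangle$ is rational because $T$ fixes no nonzero vector. So
$C$ is a cyclic triple cover of the line with six branch points. Its
exponents $a_i\in\{1,2\}$ sum to $0$ mod~$3$, so either they are all equal
or each value occurs three times. The second possibility gives
$f(1)=f(2)=2$, whereas the eigenvalues of $T$ on the tangent space of
$A_v$ are $\omega,\omega,\omega,\bar\omega$. So $C$ has an equation
$y^3=(x-t_1)\cdots(x-t_6)$.

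The canonical map of this curve is $(1:x:x^2:y)$, which embeds it in a
quadric cone. Hence $C$ has only one pencil of degree~$3$, namely the one
cut out by the rulings. So $C$ determines the group $\langle\tau\rangle$,
and the eigenvalues above single out its generator~$T$. It follows that
$C$ determines the lattice $\Lambda$ and the line $\C v$, hence also~$K$.
\end{proof}

\begin{lemma}
\label{lem-count}
There are at least $(p^2-7p+7)/216$ isometry classes of positive-definite
lattices of rank~$3$ and determinant~$p$ that have no vectors of norm~$1$.
\end{lemma}

\begin{proof}
Let $L=\E^3$ with its standard form. The Hermitian space $L/pL$ has
$p^3+1$ isotropic lines. Given such a line $\ell$, choose $u\in L$
representing a generator. Let $K_\ell$ be $L+\E u/p$, with all inner
products multiplied by~$p$. These inner products lie in $\E$, and
$\det K_\ell=p^3/p^2=p$.

A vector of norm~$1$ in $K_\ell$ has the form $x/p$, where $x$ has norm
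$p$ in $L$ and reduces to a generator of~$\ell$. The theta series of $L$
begins $1+18q+\cdots$, and is a modular form of weight~$3$ for
$\Gamma_0(3)$ with character $\chi=(\frac{\cdot}{3})$. The space of such
forms is spanned by two Eisenstein series. Comparing the first two
coefficients shows that the number of vectors of norm $n\geq1$ is
$$
27\sum_{d|n}\chi(n/d)d^2-9\sum_{d|n}\chi(d)d^2.
$$
For $n=p$ this is $36(p^2-1)$. The six unit multiples of $x$ give the same
line. Therefore the number of lines $\ell$ for which $K_\ell$ has no
vectors of norm~$1$ is at least
$$
p^3+1-6(p^2-1)=(p+1)(p^2-7p+7).
$$

It remains to show that a given lattice $K$ is isometric to at most
$216(p+1)$ of the~$K_\ell$. An isometry $K_\ell\to K$ sends $L$ to a
sublattice containing $pK$, whose image in $K/pK$ is a totally isotropic
plane. The form on $K/pK$ has rank~$2$. So such planes contain the radical,
and correspond to the $p+1$ isotropic lines of the quotient by it. If
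isometries from $K_\ell$ and $K_{\ell'}$ send $L$ to the same sublattice,
then some isometry of $L$ sends $\ell$ to~$\ell'$. Finally, the isometry
group of $L$ has order $6^3\cdot3!$, and its six scalars fix every line. So
each of its orbits on lines has size at most~$216$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-genus-four}]
By lemmas \ref{lem-gluing} and~\ref{lem-recover-lattice}, each lattice
counted in lemma~\ref{lem-count} gives a curve with Jacobian
$E^2\times E_p^2$, and non-isometric lattices give non-isomorphic curves.
\end{proof}

\section{Other abelian varieties}
\label{sec-other}

\noindent
Taking $T=1$ in lemma~\ref{lem-many-points} gives information about
principal polarizations in general. Then $G=\Sp(V)$, and $D$ is the whole
Siegel space.

\begin{proof}[Proof of theorem~\ref{thm-dichotomy}]
Suppose $B$ is a large simple factor of $\End(A)\tensor\Q$. After an
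isogeny we may assume $A=A_{J_0}$ is principally polarized. The Rosati
involution $x\mapsto x^\dagger$ is the adjoint with respect to~$\psi$. Being
positive, it preserves each simple factor. So $V$ is the orthogonal sum of
$W=BV$ and the subspace $W'$ belonging to the other factors, and both are
$J_0$-stable.

Let $H\subseteq S_B$ be the subgroup defined by $x^\dagger x=1$. By
positivity, we may identify $B\tensor\R$ with a product of matrix algebras
over $\R$, $\C$ or~$\H$, with $\dagger$ being conjugate transpose. One of
them has size${}\geq2$, so $H(\R)$ contains a circle. Therefore the identity
component of $H$ has positive dimension. Its rational points are Zariski
dense \cite[18.3]{Borel}, while the torsion elements of $\GL(V)$ have
bounded order. So some $h\in H(\Q)$ has infinite order. Extended by the
identity on $W'$, it lies in $G(\Q)$. Only $\pm1$ act trivially on $D$, so
$h$ is admissible at~$J_0$. Lemma~\ref{lem-many-points}, with $U=D$, now
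gives an abelian variety with at least $r$ isomorphism classes of principal
polarizations, for any~$r$. It is isogenous to $A$ because its complex
structure lies in $G(\Q)\cdot J_0$.

The other half of the theorem is a familiar argument with units, as in
\cite{Lange}\cite{Rotger}. Suppose no simple factor is large, and $A'$ is
isogenous to $A$ and has a principal polarization~$\lambda$. The only
positive involution on a totally definite quaternion algebra is the standard
one. So the Rosati-symmetric elements of $\End(A')\tensor\Q$ form a product
of totally real fields, whose total degree is at most~$g$. Let $\mathcal O$
be its intersection with $\End(A')$. Every principal polarization has the
form $\lambda\circ u$, for a totally positive unit $u$ of~$\mathcal O$.
Pulling back by a unit $v$ of $\mathcal O$ replaces $u$ by $uv^2$. The
totally positive units form a free abelian group of rank at most $g-1$, so
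$\pi(A')\leq2^{g-1}$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor-Rotger}]
Rotger proved this for even $g$, so suppose $g=d^2n$ with $d$ an odd prime.
Take an imaginary quadratic field, and two primes of it lying over a split
rational prime. Let $B$ be the central division algebra over it with
invariants $1/d$ and $-1/d$ at these primes, and $0$ elsewhere. It has
degree $d$, and admits a positive involution of the second kind
\cite[\S21]{Mumford}. Consider a family of $g$-dimensional polarized abelian
varieties with an action of $B$ of signature $(1,dn-1)$. Shimura proved that
the general member of a family of this type has endomorphism algebra
exactly~$B$, unless the signature is definite or equal to $(1,1)$
\cite[Theorem~5]{Shimura-families}. Neither exception occurs here, since
$dn\geq3$. So some $g$-dimensional $A$ has $\End(A)\tensor\Q=B$. Every variety
isogenous to $A$ is simple because $B$ is a division algebra. Since $B$ is
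large, theorem~\ref{thm-dichotomy} applies.
\end{proof}

Lemma~\ref{lem-many-points} also applies to intermediate Jacobians. The
triple cover of $\mathbb P^3$ branched along a smooth cubic surface is a
smooth cubic threefold. Its middle homology is a unimodular $\E$-lattice of
signature $(4,1)$. Allcock, Carlson and Toledo proved that the periods of
these threefolds fill the complement of a locally finite hyperplane
arrangement in the corresponding ball \cite[Theorem~2.20]{ACT}. We may take
$U$ to be this complement, and construct an admissible element exactly as we
did in genus~$4$. So there are arbitrarily many pairwise non-isomorphic smooth
cubic threefolds whose unpolarized intermediate Jacobians are isomorphic.

Finally, we explain why our argument stops at genus~$7$. Suppose that in
genus~$g$ there are arbitrarily large sets of curves sharing a Jacobian with
complex multiplication. Then there are infinitely many genus~$g$ curves with
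complex multiplication. By the Andr\'e--Oort theorem \cite{Tsimerman}, $\T_g$
must contain a positive-dimensional special subvariety that meets
$\T_g^\circ$. None is known for $g\geq8$, and a recent preprint states that
none exists for $g\geq1000$ \cite{Coleman-Oort}. So examples in large genus
would have to come from Jacobians without complex multiplication. We expect
that the number of curves sharing a Jacobian is bounded for each sufficiently
large~$g$, but we have no proof of this.

\begin{thebibliography}{99}

\bibitem{Allcock-reflection}
D. Allcock, New complex- and quaternion-hyperbolic reflection groups,
{\it Duke Math. J.} {\bf103} (2000) 303--333.

\bibitem{Allcock-E10}
D. Allcock, Prenilpotent pairs in the $E_{10}$ root lattice,
{\it Math. Proc. Cambridge Philos. Soc.} {\bf164} (2018) 473--483.

\bibitem{ACT}
D. Allcock, J. Carlson and D. Toledo, The complex hyperbolic geometry of the
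moduli space of cubic surfaces, {\it J. Algebraic Geom.} {\bf11} (2002)
659--724.

\bibitem{AKMS}
D. Arapura, J. Katz, D. B. McReynolds and P. Solapurkar, Integral Gassman
equivalence of algebraic and hyperbolic manifolds, {\it Math. Z.} {\bf291}
(2019) 179--194.

\bibitem{Borel}
A. Borel, {\it Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{Ciliberto-vdG}
C. Ciliberto and G. van der Geer, Non-isomorphic curves of genus four with
isomorphic (non-polarized) Jacobians, {\it Contemp. Math.} {\bf162} (1994)
129--133.

\bibitem{SPLAG}
J. H. Conway and N. J. A. Sloane, {\it Sphere Packings, Lattices and Groups},
3rd ed., Springer, 1999.

\bibitem{Hayashida}
T. Hayashida, A class number associated with the product of an elliptic curve
with itself, {\it J. Math. Soc. Japan} {\bf20} (1968) 26--43.

\bibitem{Hayashida-Nishi}
T. Hayashida and M. Nishi, Existence of curves of genus two on a product of
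two elliptic curves, {\it J. Math. Soc. Japan} {\bf17} (1965) 1--16.

\bibitem{Howe-IMRN}
E. W. Howe, Constructing distinct curves with isomorphic Jacobians in
characteristic zero, {\it Internat. Math. Res. Notices} (1995) 173--180.

\bibitem{Howe-quartics}
E. W. Howe, Plane quartics with Jacobians isomorphic to a hyperelliptic
Jacobian, {\it Proc. Amer. Math. Soc.} {\bf129} (2001) 1647--1657.

\bibitem{Humbert}
G. Humbert, Sur les fonctions ab\'eliennes singuli\`eres (deuxi\`eme
m\'emoire), {\it J. Math. Pures Appl.} (5) {\bf6} (1900) 279--386.

\bibitem{deJong-Noot}
J. de Jong and R. Noot, Jacobians with complex multiplication, in
{\it Arithmetic Algebraic Geometry}, Progr. Math. {\bf89}, Birkh\"auser, 1991,
177--192.

\bibitem{Lange}
H. Lange, Abelian varieties with several principal polarizations,
{\it Duke Math. J.} {\bf55} (1987) 617--628.

\bibitem{Moonen}
B. Moonen, Special subvarieties arising from families of cyclic covers of the
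projective line, {\it Doc. Math.} {\bf15} (2010) 793--819.

\bibitem{Moonen-Oort}
B. Moonen and F. Oort, The Torelli locus and special subvarieties, in
{\it Handbook of Moduli}, vol.~II, International Press, 2013, 549--594.

\bibitem{Mumford}
D. Mumford, {\it Abelian Varieties}, Oxford University Press, 1970.

\bibitem{Narasimhan-Nori}
M. S. Narasimhan and M. V. Nori, Polarisations on an abelian variety,
{\it Proc. Indian Acad. Sci. Math. Sci.} {\bf90} (1981) 125--128.

\bibitem{PR}
V. Platonov and A. Rapinchuk, {\it Algebraic Groups and Number Theory},
Academic Press, 1994.

\bibitem{Prasad}
D. Prasad, A refined notion of arithmetically equivalent number fields, and
curves with isomorphic Jacobians, {\it Adv. Math.} {\bf312} (2017) 198--208.

\bibitem{Rohde}
J. C. Rohde, {\it Cyclic Coverings, Calabi--Yau Manifolds and Complex
Multiplication}, Lecture Notes in Math. {\bf1975}, Springer, 2009.

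\bibitem{Rotger}
V. Rotger, Quaternions, polarizations and class numbers,
{\it J. Reine Angew. Math.} {\bf561} (2003) 177--197; arXiv:math/0211120.

\bibitem{Shimura-families}
G. Shimura, On analytic families of polarized abelian varieties and
automorphic functions, {\it Ann. of Math.} {\bf78} (1963) 149--192.

\bibitem{Shimura-fields}
G. Shimura, On purely transcendental fields of automorphic functions of
several variables, {\it Osaka J. Math.} {\bf1} (1964) 1--14.

\bibitem{Tsimerman}
J. Tsimerman, The Andr\'e--Oort conjecture for $\A_g$, {\it Ann. of Math.}
{\bf187} (2018) 379--390.

\bibitem{Coleman-Oort}
{\it On the Coleman--Oort conjecture}, preprint, 2026, arXiv:2612.29287.

\end{thebibliography}

\end{document}
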